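# A Trichotomy for Pattern-Free Colorings of Permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-fold merge of the class $\mathrm{Av}(\alpha)$ consists of the permutations that can be colored by $k$ colors with no monochromatic copy of the pattern $\alpha$. Membership in it is a basic monadic second-order property. For two colors and a simple pattern, Jelínek, Opler and Valtr proved that this property is NP-complete, and Jelínek and Opler proved that it is not first-order definable.

We settle both questions for every pattern and every $k\ge2$. First, the merge is first-order definable, or equivalently finitely based, exactly when $\alpha$ is monotone. Second, it can be recognized in polynomial time if $\alpha$ is monotone, or if $k=2$ and $\alpha$ is symmetric to one of $132, 1243, 12354,\dots$. In every other case, its recognition is NP-complete.

## 1 Introduction

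A theorem of Achlioptas [1] states that for every graph $H$ with at least three vertices and every $k\ge2$, it is NP-complete to decide whether a graph can be $k$-colored with no monochromatic induced copy of $H$. Farrugia [9] extended this to partitions into additive hereditary classes. In both settings, the only tractable problem is the recognition of bipartite graphs.

For permutations, the corresponding notion is the *merge* of classes. Merges underlie upper bounds on the number of 1324-avoiding permutations [6], and their growth rates [4] and structure [14] have been studied in their own right. Kézdy, Snevily and Wang [15] showed that $\mathrm{Av}(12\cdots a)$ merged with $\mathrm{Av}(b\cdots21)$ has a finite basis, and Murphy [16] asked whether merging preserves finite bases in general.

The complexity of recognizing merges was investigated by Jelínek, Opler and Valtr [13]. Besides several tractable cases, they proved that the merge of two copies of $\mathrm{Av}(\alpha)$ is NP-complete whenever $\alpha$ is a simple permutation of length at least 4. Recently, Jelínek and Opler [12] studied merges in the logic of two linear orders of Albert, Bouvel and Féray [3]. They observed that merges of finitely based classes are definable in monadic second-order (MSO) logic, and they showed that for the same simple patterns, first-order (FO) logic does not suffice.

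Both results depend on simplicity, which ensures that inflating points creates no new copies of $\alpha$. Moreover, the theorem of Achlioptas has no literal analogue for permutations, since monotone patterns of every length give tractable problems. It is therefore not clear in advance where the boundary lies.

**Our results.** We determine this boundary. For every pattern $\alpha$ and every $k\ge2$, the $k$-fold merge of $\mathrm{Av}(\alpha)$ behaves in one of three ways.

1. If $\alpha$ is monotone, the merge is finitely based and hence FO-definable.
2. If $k=2$ and $\alpha$ is symmetric to $12\cdots(m-2)\,m\,(m-1)$ for some $m\ge3$, the merge is not FO-definable, but it can be recognized in polynomial time.
3. Otherwise, the merge is not FO-definable and its recognition is NP-complete.

For instance, with two colors the patterns 1234 and 1243 are tractable, while 1324, 1342, 1432, 2143 and 2413 are NP-complete. Up to symmetry, these are all the patterns of length four, and only the last of them is simple.

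In Section 3, we show that every case of the third kind admits a reduction from a short list of base problems, and we deduce the statement on definability. In Section 4, we give the algorithm and prove that the base problems are NP-hard. For simple patterns and two colors, we use the theorems of [12, 13].

Several ingredients come from earlier work. The connection between merges and colorings of chords is due to Jelínek and Valtr [14]. Dynamic programming over rectangles was applied to merges in [13], and our algorithm also uses the sparse-dense argument of Feder, Hell, Klein and Motwani [10]. Encoding information by differences of adjacent variables follows Dvořák and Kupec [8].

## 2 Preliminaries

We identify a permutation $\pi$ with its diagram $\{(i,\pi_i)\}$, and we identify point sets that are ordered in the same way in both coordinates. Two points form an *inversion* if one lies northwest of the other, and an *ascent* otherwise. We write $\iota_m=12\cdots m$ and $\delta_m=m\cdots21$. The *symmetries* are generated by reverse, complement and inverse.

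**Operations on permutations.** An *interval* is a set of points that is consecutive in both coordinates. The *inflation* $\sigma[\tau_1,\dots,\tau_r]$ replaces the $i$-th point of $\sigma$ by an interval isomorphic to $\tau_i$, called a *block*. If a copy of $\alpha$ meets a block, it meets it in an interval of $\alpha$. We write $\sigma\oplus\tau=12[\sigma,\tau]$ and $\sigma\ominus\tau=21[\sigma,\tau]$. Every permutation is uniquely a skew sum of skew-indecomposable permutations, its *components*.

A permutation is *simple* if its only intervals are the singletons and the whole. A permutation of length at least 2 that is neither a sum nor a skew sum has the form $\sigma[\alpha_1,\dots,\alpha_r]$ with $\sigma$ simple and $r\ge4$, and each of its proper intervals lies within a single block [2].

**Merges.** The merge $\mathcal C\odot\mathcal D$ consists of the permutations that can be partitioned into a member of $\mathcal C$ and a member of $\mathcal D$. We write $\mathcal C^{\odot k}$ for the merge of $k$ copies of $\mathcal C$. A coloring is *$\alpha$-free* if it has no monochromatic copy of $\alpha$. We call a pair $(\alpha,k)$ *exceptional* if $k=2$ and $\alpha$ is symmetric to $\delta_j\ominus12$ for some $j\ge1$. These are the pairs in the second case above.

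Let $\mathrm{gr}(\mathcal C)=\limsup|\mathcal C_n|^{1/n}$ and $g(\alpha)=\mathrm{gr}(\mathrm{Av}(\alpha))$, which is finite by the Marcus–Tardos theorem. We have $g(1)=0$, $g(12)=1$, and $g(\alpha)\ge4$ for $|\alpha|\ge3$.

**Theorem 2.1** ([4, Proposition 1 and Theorem 3]). *All classes satisfy $\sqrt{\mathrm{gr}(\mathcal C\odot\mathcal D)}\le\sqrt{\mathrm{gr}(\mathcal C)}+\sqrt{\mathrm{gr}(\mathcal D)}$. Equality holds if each of $\mathcal C,\mathcal D$ is closed under sums or under skew sums.*

**Chords.** A *chord* $x$ is a real segment $[\ell(x),r(x)]$. All endpoints in a family of chords are distinct. Two chords *cross* if they intersect and are not nested. A family *forms* a pattern $\mu$ if its chords have a common point and the points $(r(x),\ell(x))$ are isomorphic to $\mu$. We need three cases.

- The pattern $\iota_a$ is formed by $a$ pairwise crossing chords, which we call a *clique*.
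- The pattern 132 is formed by two nested chords and a third that crosses both from the left.
- The pattern 231 is formed by two crossing chords inside a third.

A *bundle* is a family whose left endpoints are consecutive and whose right endpoints are consecutive.

**Problems and reductions.** We consider three decision problems.

- $\mathrm{Col}_k(\alpha)$: does a given permutation have an $\alpha$-free $k$-coloring?
- $\mathrm{Col}^*_k(\alpha)$: the same question, where some points are marked as *universal* and belong to all $k$ color classes.
- $\mathrm{Chord}_k(\mu)$: can a given family of chords be $k$-colored so that no monochromatic subfamily forms $\mu$?

Symmetric patterns give equivalent problems $\mathrm{Col}_k$. Reflecting the line shows that $\mathrm{Chord}_k(132)$ and $\mathrm{Chord}_k(213)$ are equivalent. Also, $\mathrm{Col}_k(\mu)$ is the special case of $\mathrm{Chord}_k(\mu)$ in which all chords have a common point.

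As a logical structure, a permutation is a set with two linear orders, and a family of chords is a linear order with a matching. We write $A\le B$ if $A$ reduces to $B$ by an FO interpretation with copying. This means that each element is replaced by boundedly many elements, and that the new relations are FO-definable from the old ones. All constructions in Section 3 are visibly of this form. If $A\le B$, then NP-hardness and FO-inexpressibility both pass from $A$ to $B$.

## 3 Expressibility of Merges

The goal of this section is the following characterization.

**Theorem 3.1.** *Let $k\ge2$. The class $\mathrm{Av}(\alpha)^{\odot k}$ is FO-definable if and only if it is finitely based, and this happens if and only if $\alpha$ is monotone.*

We first develop reductions that simplify the pattern. They will be used again in Section 4.

### 3.1 Reductions Between Patterns

**Observation 3.2.** *Let $|\alpha|\ge2$. There is a permutation $W$ that has an $\alpha$-free $k$-coloring, and in every such coloring each color contains $\alpha$ with its last entry removed. The same holds for the first entry.*

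*Proof.* Let $X_1=\alpha$ and $X_{i+1}=\alpha[X_i,\dots,X_i]$. By induction, $X_i$ has no $\alpha$-free $i$-coloring, since a given color either meets every block or misses one. Take a shortest permutation with no $\alpha$-free $k$-coloring, and obtain $W$ by deleting its last entry. Given an $\alpha$-free coloring of $W$, restoring that entry in any color creates a copy of $\alpha$ that ends with it. ∎

**Proposition 3.3.** *Let $\alpha'$ arise from $\alpha$ by contracting every maximal increasing interval to a point. Then $\mathrm{Col}_k(\alpha')\le\mathrm{Col}_k(\alpha)$ and $\mathrm{Chord}_k(\alpha')\le\mathrm{Chord}_k(\alpha)$. The same holds for decreasing intervals.*

*Proof.* Inflate every point of the input $X$ by $\iota_{k|\alpha|}$. Given a coloring of the result, assign to each point of $X$ a color used at least $|\alpha|$ times in its block. A monochromatic $\alpha'$ in $X$ then yields a monochromatic $\alpha$.

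Conversely, let each block inherit its color from a coloring of $X$. A monochromatic copy of $\alpha$ meets each block in an increasing interval. One point from each maximal increasing interval of the copy therefore gives a monochromatic $\alpha'$ in $X$. For chords, use bundles instead of blocks. ∎

**Proposition 3.4.** *Let $\alpha=\sigma[\alpha_1,\dots,\alpha_r]$ with $\sigma$ simple and $r\ge4$. Then $\mathrm{Col}_k(\alpha_i)\le\mathrm{Col}_k(\alpha)$ for each $i$. Moreover, $\mathrm{Col}_k(\sigma)\le\mathrm{Col}_{k+1}(\sigma)$.*

*Proof.* Consider a copy of $\alpha$ in $\sigma[X_1,\dots,X_r]$ that lies in no single $X_l$. Each $X_l$ meets at most one block of the copy, so the block $\alpha_l$ lies in $X_l$ for every $l$.

Every block of $\alpha$ misses the first or the last entry. By Observation 3.2, there is thus a colorable $W_l$ in which every $\alpha$-free coloring has $\alpha_l$ in each color. The first reduction maps $X$ to $\sigma[W_1,\dots,W_{i-1},X,W_{i+1},\dots,W_r]$.

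The second reduction maps $X$ to $\sigma[X,1,W,\dots,W]$, where $W$ is given by Observation 3.2 for $\sigma$ and $k+1$ colors. A coloring is $\sigma$-free exactly when it is $\sigma$-free on each block and the color of the singleton block is absent from $X$. ∎

Skew sums are more delicate, because a color can compensate for a surplus in one component by a deficit in another. We rule this out using growth rates.

**Proposition 3.5.** *Let $\alpha$ have components $\alpha_1,\dots,\alpha_r$, and let $i$ be the last index maximizing $g(\alpha_i)$. Then $\mathrm{Col}_k(\alpha_1\ominus\dots\ominus\alpha_i)\le\mathrm{Col}_k(\alpha)$.*

*Proof.* The class $\mathcal E=\mathrm{Av}(\alpha_i)^{\odot k}$ is closed under skew sums, and $\mathrm{gr}(\mathcal E)=k^2g(\alpha_i)$ by Theorem 2.1. Fix $l>i$. For any indices $l_2,\dots,l_k$, the class
$$\mathrm{Av}(\alpha_l)\odot\mathrm{Av}(\alpha_{l_2})\odot\dots\odot\mathrm{Av}(\alpha_{l_k})$$
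has a smaller growth rate, so it misses a member of $\mathcal E$. Let $V_l\in\mathcal E$ be the skew sum of one such member for each choice of the indices. If one color avoids $\alpha_l$ in a $k$-coloring of $V_l$, then another color contains each of $\alpha_1,\dots,\alpha_r$.

Let $W_l$ be the skew sum of $kr$ copies of $V_l$. If one color avoids $\alpha_l$ in $W_l$, then another color contains all the components in $r$ of the copies, and so it contains $\alpha$. Hence in every $\alpha$-free coloring of $W=W_{i+1}\ominus\dots\ominus W_r$, each color contains $\alpha_{i+1}\ominus\dots\ominus\alpha_r$.

We map $X$ to $X\ominus W$. An $\alpha$-free coloring of $X\ominus W$ avoids $\alpha_1\ominus\dots\ominus\alpha_i$ on $X$. Conversely, combine such a coloring of $X$ with an $\alpha_i$-free coloring of $W\in\mathcal E$. In a monochromatic copy of $\alpha$, the component $\alpha_i$ would lie in $X$, and so would all the earlier components. ∎

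**Proposition 3.6.** *Suppose that every component of $\alpha$ is $1$ or $12$, and that no two consecutive components equal $1$. If $\alpha=\lambda\ominus\beta\ominus\nu$, with $\lambda$ and $\nu$ possibly empty, then $\mathrm{Col}^*_k(\beta)\le\mathrm{Col}_k(\alpha)$. Moreover, $\mathrm{Col}_k(\beta)\le\mathrm{Col}_{k+1}(\beta)$ for $\beta\in\{312,3412\}$.*

*Proof.* A set $S$ avoids $\beta$ if and only if $\lambda\ominus S\ominus\nu$ avoids $\alpha$. Adding universal copies of $\lambda$ and $\nu$ thus gives $\mathrm{Col}^*_k(\beta)\le\mathrm{Col}^*_k(\alpha)$.

Let $\alpha$ have $r$ components, and inflate each universal point by the skew sum of $kr$ copies of $\iota_k$. If such a block misses a color, then each of its copies of $\iota_k$ has a monochromatic ascent. Some $r$ of these ascents share a color, and together they contain $\alpha$. So in an $\alpha$-free coloring, each block contains all the colors. Conversely, use all $k$ colors on every $\iota_k$. Each color then meets the block in a decreasing interval, from which a copy of $\alpha$ can use at most one point.

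For the last statement, write $\beta=\iota_a\ominus12$ and map $X$ to $\iota_{a(k+1)}\ominus(X\oplus X)$. In a $\beta$-free $(k+1)$-coloring, some color contains $\iota_a$ in the first part. This color is decreasing in $X\oplus X$, so it misses one copy of $X$. Conversely, use a new color on the first part, and note that $\beta$ is sum-indecomposable. ∎

### 3.2 Colorings of Chords

**Proposition 3.7.** *If $\alpha=\lambda\ominus\mu$, where $\lambda$ is nonempty and $\mu$ is the last component, then $\mathrm{Chord}_k(\mu)\le\mathrm{Col}_k(\alpha)$.*

*Proof.* Represent each chord $x$ by the point $(r(x),\ell(x))$. In each gap between consecutive endpoints choose a number $z$, and place at $(z,z)$ a tiny copy of the permutation $W$ from Observation 3.2. The chords southeast of this copy are those containing $z$. In an $\alpha$-free coloring, each color contains $\lambda$ in each copy of $W$, so no monochromatic family forms $\mu$.

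Conversely, take a valid coloring of the chords and $\alpha$-free colorings of the copies of $W$. Suppose there is a monochromatic $\lambda\ominus\mu$. If its part $\mu$ meets a copy $W'$ of $W$, then its part $\lambda$ lies in $W'$, because nothing else is northwest of a point of $W'$. Any points of $\mu$ outside $W'$ are then southeast of all of $W'$. As $\mu$ is skew-indecomposable, there are none, which contradicts the coloring of $W'$. So the part $\mu$ consists of chords. They all lie southeast of one point of $\lambda$, so they have a common point, which is again a contradiction. ∎

To *tie* two consecutive endpoints means to require that their chords get the same color.

**Proposition 3.8.** *Let $t\ge1$ and $k\ge2$. The version of $\mathrm{Chord}_k(\iota_{t+1})$ with ties reduces to the version without them. Moreover,*
$$\mathrm{Chord}_2(12)\le\mathrm{Chord}_2(\iota_{t+1})\le\mathrm{Chord}_k(\iota_{t+1}).$$

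*Proof.* Surround each tied endpoint $e$ by a clique $K_e$ of $kt-1$ tiny chords. For each tie $e<e'$, add a chord that starts just after $e$, ends just before $e'$, and crosses all of $K_e$ and $K_{e'}$. The chords outside $K_e$ that cross it are the chord of $e$ and at most two added chords, and these are pairwise non-crossing. Each of them extends $K_e$ to a clique of size $kt$, in which every color must occur exactly $t$ times. Hence they all have the same color.

Conversely, if the ties are respected, give each added chord the color of the two tied chords. Use this color $t-1$ times on $K_e$, and use every other color $t$ times.

For the first inequality, replace each chord by a bundle that is a clique of size $t$, and tie its left endpoints together.

For the second, give each chord $x$ a bundle $K_x$ that is a clique of size $(k-2)t$ and ends just after $\ell(x)$. Let these bundles start far to the left, in such an order that they are pairwise nested. Add a clique $Z$ of size $2t$ that crosses all the bundles and ends before the original chords begin. Make each half of $Z$ monochromatic by ties. Since $Z\cup K_x$ is a clique of size $kt$, the set $Z$ uses two colors and $K_x$ uses each remaining color $t$ times. Thus $x$ has one of the two colors of $Z$. Conversely, every valid 2-coloring extends in this way. ∎

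### 3.3 The Base Problems

We call the following the *base problems*.

- (B1) $\mathrm{Col}_2(\sigma)$ for a simple $\sigma$ of length at least 4.
- (B2) $\mathrm{Chord}_2(\iota_a)$ for $a\ge3$.
- (B3) $\mathrm{Chord}_2(132)$.
- (B4) $\mathrm{Col}^*_2(\beta)$ for $\beta\in\{4231,3412,45312\}$.
- (B5) $\mathrm{Col}_3(312)$.

**Proposition 3.9.** *Let $k\ge2$. If $\alpha$ is not monotone and $(\alpha,k)$ is not exceptional, then $A\le\mathrm{Col}_k(\alpha)$ for some base problem $A$.*

*Proof.* We use induction on $|\alpha|$.

Suppose first that $\alpha=\sigma[\alpha_1,\dots,\alpha_r]$ with $\sigma$ simple and $r\ge4$. If $\alpha=\sigma$, Proposition 3.4 leads to (B1). If $\alpha$ has an interval of size 2, Proposition 3.3 leads to a shorter inflation of $\sigma$, and we use induction. Otherwise, some block has length at least 2 and no interval of size 2. Such a block is neither monotone nor exceptional, so we use Proposition 3.4 and induction.

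By symmetry, we may now assume that $\alpha$ has at least two components. Suppose that the first or the last one has length at least 3. Up to symmetry it is the last one, $\mu$, and Proposition 3.7 leads to $\mathrm{Chord}_k(\mu)$. There are three possibilities.

- If $\mu$ is monotone, then $\mu=\iota_a$ with $a\ge3$, and Proposition 3.8 leads to (B2).
- If $(\mu,k)$ is exceptional, then $\mu=\iota_j\oplus21$ or $\mu=21\oplus\iota_j$. Contracting increasing intervals gives 132 or 213, and hence (B3).
- Otherwise, we use $\mathrm{Col}_k(\mu)\le\mathrm{Chord}_k(\mu)$ and induction.

Next, suppose that components of length at least 3 occur, but only in the middle. The index $i$ in Proposition 3.5 then belongs to one of them. We obtain a shorter pattern with at least two components, the last of length at least 3, and we use induction.

Finally, suppose that all components are $1$ or $12$. At least one of them is $12$. Contract the decreasing intervals, so that Proposition 3.6 applies.

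If $k=2$, the contracted pattern is neither 312 nor 231, because $(\alpha,2)$ is not exceptional. It therefore has consecutive components forming $1\ominus12\ominus1$, $12\ominus12$ or $12\ominus1\ominus12$, and we reach (B4). If $k\ge3$, two consecutive components form 312, 231 or 3412. By Proposition 3.6, the first two lead to (B5), and the third leads to $\mathrm{Col}_2(3412)$ and then to $\mathrm{Col}^*_2(3412)$. ∎

*Proof of Theorem 3.1.* We have $\mathrm{Av}(\delta_m)^{\odot k}=\mathrm{Av}(\delta_{k(m-1)+1})$, and finitely based classes are FO-definable. It remains to treat the exceptional pairs and the base problems. Jelínek and Opler [12] proved that (B1) is not FO-definable.

For $n\ge3$, consider the chords $[2i,2i+3]$ for $i\in[n]$, together with $[3,2n+2]$. Their crossing graph is a cycle of length $n+1$, and the family is FO-interpretable in a linear order of size $n$. Since FO cannot express the parity of a linear order [11], the problem $\mathrm{Chord}_2(12)$ is not FO-definable.

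This problem reduces to all the remaining ones. For (B2) use Proposition 3.8, and for (B3) use Proposition 3.3. Proposition 3.7 covers the exceptional pairs and the patterns 3412 and 45312. Finally, the exceptional problem $\mathrm{Col}_2(231)$ reduces to $\mathrm{Col}^*_2(4231)$ and to (B5), the former by adding one universal point and the latter by Proposition 3.6. ∎

## 4 Merge Recognition

We now turn to the complexity of the problem.

**Theorem 4.1.** *Let $k\ge2$. The problem $\mathrm{Col}_k(\alpha)$ is solvable in polynomial time if $\alpha$ is monotone or $(\alpha,k)$ is exceptional. Otherwise, it is NP-complete.*

Membership in NP is clear, and monotone patterns are covered by Theorem 3.1. The exceptional pairs are treated in Theorem 4.2. By Proposition 3.9, it then suffices to show that the base problems are NP-hard. For (B1), this is the theorem of Jelínek, Opler and Valtr [13]. The others are Propositions 4.10–4.14.

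### 4.1 Algorithm for the Exceptional Patterns

For $j\ge2$, the class $\mathrm{Av}(\delta_j\ominus12)$ contains $\mathrm{Av}(321)$ and has unbounded tree-width, so we cannot simply follow a decomposition of one color class. Instead, we sweep along two monotone paths, one for each color, and we run a recursion over the times of the sweep.

**Theorem 4.2.** *For $j\ge1$, the problem $\mathrm{Col}_2(\delta_j\ominus12)$ is solvable in time $n^{O(j)}$.*

*Proof.* A *labeling* gives each point of the input $\pi$ a color, red or blue, and a *level* in $[j]$. Points of level $j$ are *deep*. The labeling is *valid* if it satisfies two conditions.

- (V1) If $p$ is northwest of $p'$ and they share a color, then $p$ has a smaller level than $p'$, or both are deep.
- (V2) The deep points of each color avoid 312.

A valid labeling has no monochromatic $\delta_j\ominus12$, since the last three points of such a copy would be deep. Conversely, an $\alpha$-free coloring for $\alpha=\delta_j\ominus12$ has a valid *canonical* labeling. In it, the level of $p$ is the length of the longest monochromatic decreasing sequence ending at $p$, capped at $j$. For the analysis, assume that such a coloring exists, and let $f$ be its canonical labeling.

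**Cuts.** A *node* is a point of $\{\frac12,\dots,n+\frac12\}^2$. We write $\mathrm{NW}(z)$, $\mathrm{SE}(z)$ and so on for the points of $\pi$ in the quadrants of a node $z$. A *cut* is a pair of nodes $(z_{\rm red},z_{\rm blue})$ such that one of them, $q$, is weakly northwest of the other, $s$. The color of $q$ is the *upper color*. If $q=s$, either color may be called upper. A cut partitions $\pi$ into four sets:
$$P=\mathrm{SW}(q)\cup\mathrm{SW}(s)\cup\mathrm{NW}(q),\qquad F=\mathrm{NE}(q)\cup\mathrm{NE}(s),$$
$$M=\mathrm{SE}(q)\cap\mathrm{NW}(s),\qquad L=\mathrm{SE}(s).$$
We think of $P$ as the past and $F$ as the future. The points of $M\cup L$ are *open*.

**Claim 4.3.** *There is a sequence of cuts, indexed by times $0,\dots,N$, with the following properties.*

- *(a) Both nodes travel from $(\frac12,\frac12)$ to $(n+\frac12,n+\frac12)$. Each step moves one node by a unit up or right, or moves both in this way across the same line.*
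- *(b) For each color $d$, the set $\mathrm{NW}(z_d)$ has no deep point of color $d$, and the points of color $d$ in $\mathrm{SE}(z_d)$ are deep and decreasing.*
- *(c) Every point of the upper color in $\mathrm{SE}(q)$ is open.*

*Proof of the claim.* Let $p_1,p_2,\dots$ be the left-to-right maxima among the deep points of color $d$. Define a lattice path that, for each $i$ in turn, goes right until it is just left of $p_i$ and then up until it is just above $p_i$. It finishes by going right and then up. For each node $z$ of the path, $\mathrm{SE}(z)$ is empty or consists only of some $p_i$ and points southeast of it. So (b) holds along this path by (V1) and (V2).

We move each node along the path of its color. Let $c$ be the upper color. Condition (c) says that $c$ is absent from two regions:
$$\{q.x<x<s.x,\ y<s.y\}\qquad\text{and}\qquad\{x>s.x,\ s.y<y<q.y\}.$$
We show that some move preserves this. If $q=s$ and the paths diverge, let $q$ be the node that goes up.

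Suppose that $q$ next goes right, or has finished. If $q.x<s.x$, move $q$. If $q.x=s.x$ and $s$ next goes right, move both. If $q.x=s.x$ and $s$ next goes up, then $s.y<q.y$, and we move $s$. Neither region gains a point.

Now suppose that $q$ next goes up to $q'$, passing the height of a point $v$. Move $q$, unless $v$ has color $c$ and lies to the right of $s$. In that case, $v$ is the highest point of $\mathrm{SE}(q')$, so by (b) no point of color $c$ in $\mathrm{SE}(q)$ lies to the left of $v$. If $s$ next goes up and $s.y=q.y$, move both nodes, and neither region gains a point. Otherwise, move $s$. The second region does not grow, and the first can only gain a point of $\mathrm{SE}(q)$ to the left of $v$. ◇

We use subscripts for times. The set $P_t$ grows and $F_t$ shrinks, and each step changes the part of at most one point. Since $s$ moves only up and right, no point belongs to $M$ at one time and to $L$ at another. By (b), all points of $L$ are deep. By (b) and (c), we also have the following.

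(∗) A deep point of color $d$ lies in $P$, in $F$, or is open, according to whether it lies in $\mathrm{SW}(z_d)$, $\mathrm{NE}(z_d)$ or $\mathrm{SE}(z_d)$.

**Claim 4.4.** *Given a cut, we can list $n^{O(j)}$ labelings of $M$ in time $n^{O(j)}$, so that for the cuts of Claim 4.3 the list contains $f|_M$.*

*Proof of the claim.* By (b), the upper color is deep and decreasing in $M$. The other color has no deep point in $M$, so it avoids $\delta_j$ there. Any two partitions of a set into a decreasing part and a $\delta_j$-avoiding part differ in at most $2(j-1)$ points. There are thus $n^{O(j)}$ such partitions, and we can list them by adding the points one at a time.

It remains to find the levels of the other color. Fix a level $i<j$, and consider the points of this color and level outside $M$. A point of the rectangle $M$ has one of them to its northwest exactly when $y<y_i$ or $x>x_i$, for suitable thresholds $x_i,y_i$. The partition and these thresholds determine all canonical levels in $M$. ◇

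Call a pair of times $[a,b]$ *closed* if the same deep blue points are open at $a$ and at $b$. In particular, $[0,N]$ is closed.

**Claim 4.5.** *If $[a,b]$ is closed and $b\ge a+2$, then either $[a+1,b-1]$ is closed, or $[a,m]$ and $[m,b]$ are closed for some $a<m<b$.*

*Proof of the claim.* Each deep blue point is open during an interval of times. By (∗) and (b), two such points that are open simultaneously form an inversion, so their time intervals are nested.

If no deep blue point opens or closes in the step from $a$ to $a+1$, take $m=a+1$. None can close in this step, since $[a,b]$ is closed. So let $p$ open in this step, and let $m\le b$ be the time at which it ceases to be open. Any other deep blue point that opens or closes between $a$ and $m$ has its time interval inside that of $p$. Thus $[a,m]$ and $[a+1,m-1]$ are closed, and we distinguish whether $m<b$ or $m=b$. ◇

**The tables.** A *decorated cut* is a cut with a labeling of $M$ from Claim 4.4. A *state* is a pair of decorated cuts, the second marked by primes, with $z_d$ weakly southwest of $z'_d$ for both colors. A state determines:

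- the set $I=F\cap P'$;
- for each color $d$, the rectangle $Q_d$ spanned by $z_d$ and $z'_d$;
- the set $D_{\rm blue}=\emptyset$, and the set $D_{\rm red}$ consisting of $L\triangle L'$ and the deep red points of the two decorations.

A labeling of $I$ is *admissible* if it is valid and, for each $d$, its deep points of color $d$ lie in $Q_d$ and avoid 312 together with $D_d$.

The lines through the four nodes cut the plane into at most 25 cells, and $I$ is a union of cells. The *signature* of a labeling of $I$ records the bounding box of each label in each cell. For each color, it also records whether the deep points contain an ascent. There are $n^{O(j)}$ states and signatures.

For each state, the algorithm stores at most one admissible labeling per signature. It repeatedly generates candidates in two ways.

1. It extends a stored labeling, or the empty one, by at most two points with arbitrary labels.
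2. It takes stored labelings for states $(\kappa,\kappa'')$ and $(\kappa'',\kappa')$. It combines them with the decoration of $\kappa''$ and with the label "deep red" on the set $L$ of $\kappa''$. The restriction to $I$ is a candidate for $(\kappa,\kappa')$.

A candidate is stored for a state if it is an admissible labeling of $I$ with a new signature. The process stabilizes in time $n^{O(j)}$. The algorithm accepts if it has stored a labeling of all of $\pi$. Such a labeling is valid, so acceptance is always correct.

**Completeness.** For a closed pair $[a,b]$, consider the state given by the cuts at times $a$ and $b$, decorated by $f$. Write $I(a,b)$ for its set $I$. We say that a valid labeling $h$ of $\pi$ *fits* $[a,b]$ if

- it agrees with $f$ on the points open at $a$ or at $b$, and
- for each $d$, its deep points of color $d$ in $P_a$ lie in $\mathrm{SW}(z_d(a))$, and those in $F_b$ lie in $\mathrm{NE}(z_d(b))$.

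**Claim 4.6.** *Suppose that $h$ fits a closed pair $[a,b]$, and that $h|_I$ is admissible. Replacing $h|_I$ by an admissible labeling with the same signature gives a valid labeling.*

*Proof of the claim.* A new violation of (V1) would involve a point of $I$ and a point of a cell outside $I$. A point of the same cell and label that is extreme under $h$ would then give a violation in $h$.

For (V2), fix a color $d$. Each point of $L_a\triangle L_b$ is deep and is open at exactly one of the two times, so it is red. Hence $D_d$ consists of deep points of color $d$, and by (∗) they lie outside $Q_d$. Every deep point of color $d$ that is open at exactly one of the two times belongs to $D_d$. Therefore, every deep point of color $d$ outside $I\cup D_d$ lies in $P_a$, lies in $F_b$, or is open at both times. In each case it lies in a *corner* of $Q_d$, that is, outside both its horizontal and its vertical strip.

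By admissibility, a new deep copy of 312 uses a point of $I$ and a corner point. If it uses two points of $I$, they form an interval of 312 and thus an ascent. The labeling $h$ also has such an ascent, and it gives a copy in $h$. Otherwise, the copy uses one point $p\in I$, a corner point, and another point outside $Q_d$. The position of $p$ relative to these two points depends on at most one inequality in one coordinate. An extreme deep point of $h|_I$ of color $d$ satisfies the same inequality, and again gives a copy in $h$. ◇

**Claim 4.7.** *Suppose that $h$ fits a closed pair $[a,b]$ and agrees with $f$ on $I(a,b)$. Then $h|_{I(a,b)}$ can be replaced by a labeling stored for this state so that the result is valid.*

*Proof of the claim.* We use induction on $b-a$. It suffices to change $h$ on $I(a,b)$, keeping it valid, so that its restriction is an admissible candidate. The table then contains a labeling with the same signature, and Claim 4.6 applies. Note that the restriction of a valid labeling fitting $[a,b]$ is admissible as soon as its deep points lie in the rectangles $Q_d$. For $f$, they do by (∗).

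If $b\le a+1$, then $|I(a,b)|\le1$ and no change is needed. If $[a+1,b-1]$ is closed, then $h$ fits it by (∗), and we apply induction. At most two points of $I(a,b)$ lie outside $I(a+1,b-1)$, so we obtain a candidate of the first kind.

Otherwise, take $m$ from Claim 4.5. By (∗), $h$ fits $[a,m]$, and we apply induction there. The new deep points of color $d$ lie in $P_m\cap\mathrm{SW}(z_d(m))$. Hence the result fits $[m,b]$, and we apply induction again. The remaining points of $I(a,b)$ are open at $m$ but not at $a$. Those in $L_m$ are red because $[a,m]$ is closed, and those in $M_m$ carry the decoration. So we obtain a candidate of the second kind.

In both cases, the deep points lie in the rectangles $Q_d$, since these contain the rectangles of the smaller states. ◇

Applying Claim 4.7 to $f$ and $[0,N]$ shows that the algorithm accepts. ∎

### 4.2 Signal Programs and Networks

All our hardness proofs start from one planar problem. A *signal program* is a sequence of operations on an initially empty row of Boolean *signals*.

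- *Create* inserts two adjacent signals, at most one of which may be true.
- *Split* replaces a signal by two signals, which may be true only if the old one is.
- *Or* replaces two adjacent signals by one, which may be true only if one of the old ones is.
- *Test* removes a signal and requires it to be true.
- *Drop* removes a signal.

The program is *satisfiable* if the values can be chosen accordingly. In that case, we may assume that each *create* makes exactly one signal true, and that *split* and *or* give true signals whenever allowed.

**Proposition 4.8.** *Satisfiability of signal programs is NP-hard.*

*Proof.* De Berg and Khosravi [7] proved that satisfiability is NP-hard for formulas whose clauses have at most three literals, all positive or all negative, given with a crossing-free rectilinear drawing. In the drawing, the variables $x_1,\dots,x_n$ lie on a horizontal line, the positive clauses lie above it, and the negative clauses lie below it.

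Using *create* $n$ times in the middle of the row, we obtain signals $x_1,\dots,x_n,\bar x_n,\dots,\bar x_1$. Using *split* and *drop*, we obtain one signal for each occurrence of a literal, in the order of the drawing. The clauses form a non-crossing partition of this row, so some clause occupies consecutive signals. We combine them by *or*, *test* the result, and repeat. ∎

With two colors, we must respect the symmetry between them. A *network* consists of rows of Boolean variables and of *links* $(U,V)$. Here $U$ is a run of consecutive variables in one row, and $V$ is such a run in the next row. The links between two given rows are disjoint and appear in the same order in both. There are three kinds.

- A *wire* has $(|U|,|V|)\in\{(1,1),(1,2),(2,1)\}$ and requires all its variables to be equal. It is *plain* in the case $(1,1)$.
- A *negation* has $U=\{u\}$ and $V=\{v\}$, and requires $u\ne v$.
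- A *gate* has $U=\{u,u'\}$ and $|V|\in\{2,3\}$. A gate of *type I* requires that if $u=u'$, then all of $V$ equals $u$. A gate of *type II* requires that $U$ or $V$ is constant.

By inserting rows, we may assume that every link other than a plain wire is preceded and followed by plain wires on all its variables.

**Proposition 4.9.** *Satisfiability is NP-hard for networks with gates of type I only, and for networks with gates of type II only.*

*Proof.* Passing from one row to the next, we can insert a free variable, delete or duplicate a variable, identify two adjacent variables, or apply a negation or a gate. All other variables are carried by plain wires.

We represent a signal by two adjacent variables, and we call it true if they differ. The operations are simulated as follows, with gates of type I.

- For *create*, insert and duplicate $u$, and between its copies insert and duplicate $u'$. A negation gives $(u,u',\bar u',u)$.
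- For *split*, apply a gate with outputs $v_1,v_2,v_3$, and duplicate $v_2$.
- For *or*, apply gates to both signals, with outputs $v_1,v_2$ and $v_3,v_4$. Identify $v_2$ with $v_3$ and delete this variable.
- For *test*, negate one of the two variables, identify them, and delete the result.
- For *drop*, delete both variables.

A solution of the network gives a solution of the program. This uses only the weaker condition that $u=u'$ forces $V$ to be constant. Conversely, a solution of the program is realized with every false signal represented by $(0,0)$. Indeed, take $u=0$ in *create*, and note that the outputs of a gate applied to a true signal are unconstrained.

The reduction therefore remains correct with the weaker condition in place of each gate. That condition is expressed by negating $u'$ and applying a gate of type II. ∎

### 4.3 Hardness of the Base Problems

The next three proofs share a layout. We divide the line into consecutive *zones*. A variable of row $i$ is represented by *long* chords that start in zone $i-1$ and end in zone $i$. Each link $(U,V)$ between rows $i$ and $i+1$ has its own *segment* in zone $i$. The segment contains the right endpoints for $U$, the left endpoints for $V$, and both endpoints of some *short* chords. Endpoints not used by a link lie outside the segments.

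In the *nested layout*, the chords of each row are pairwise nested, so the order of the segments reverses from zone to zone. In the *parallel layout*, the variables of a row start and end in the same order. Long chords of different rows are never nested, and they are disjoint unless their rows are consecutive.

**Proposition 4.10.** *$\mathrm{Chord}_2(\iota_{t+1})$ is NP-hard for every $t\ge2$.*

*Proof.* We use gates of type II, the nested layout with one chord per variable, and ties as in Proposition 3.8. The long chords contain no clique of size three. Below, $K$ denotes a clique of short chords, made monochromatic by tying its left endpoints.

For a wire, tie all the endpoints in its segment. For a negation, take $|K|=t$ and order the endpoints as $r(u),\ell(K),\ell(v),r(K)$. Tie $r(u)$ to the next endpoint. The only new constraint comes from the clique $K\cup\{v\}$, and it says that $u\ne v$.

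For a gate, take $|K|=t-1$ and the order $\ell(K),\ell(V),r(U),r(K)$. The new cliques of size $t+1$ are the sets $K\cup\{u,v\}$ with $u\in U$ and $v\in V$. They require the color of $K$ to be absent from $U$ or from $V$. This can be arranged exactly when $U$ or $V$ is constant. ∎

**Proposition 4.11.** *$\mathrm{Chord}_2(132)$ is NP-hard.*

*Proof.* We use gates of type I and the parallel layout with one chord per variable. At the beginning of each row we add a *guard*, which is a bundle of long chords forming 132. Its left and right endpoints precede all the segments of their zones. Every guard must use both colors. This has two consequences.

- Two nested long chords of a row outside its guard have different colors, since the guard crosses both from the left.
- If a short chord contains the right endpoint of a long chord $u$, the two have different colors. Indeed, the guard of the next row contains the short chord, and $u$ crosses both from the left.

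Each link has two crossing short chords $p,p'$. For a wire, we use the order
$$\ell(p),\ \ell(V),\ \ell(p'),\ r(U),\ r(p),\ r(p').$$
For a gate, we use
$$\ell(p),\ r(u),\ \ell(V),\ \ell(p'),\ r(p),\ r(u'),\ r(p').$$
In both cases $p,p',v$ form 132 for each $v\in V$. In a wire, both short chords differ from all of $U$, so $U\cup V$ is constant. In a gate, $p\ne u$ and $p'\ne u'$, so $u=u'$ forces $V$ to equal $u$.

A negation is realized as a wire, but its variable $u$ is replaced by a bundle of two nested chords. The incoming plain wire uses one of them and the outgoing wire uses the other. Their two unused endpoints lie outside the segments.

Conversely, take a solution of the network and color the chords as just described. Give different colors to the two nested chords of each guard. Suppose that $x$ crosses $y\subset y'$ from the left and all three have the same color. No two long chords of one color are nested, and no two short chords are nested, so $y$ is short and $y'$ is long. If $x$ is long, then $y$ contains $r(x)$ and their colors differ. If $x$ is short, then $(x,y)=(p,p')$ and $y'\in V$ for some link, whose constraint is satisfied. ∎

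**Proposition 4.12.** *$\mathrm{Col}^*_2(4231)$ is NP-hard.*

*Proof.* Represent chords by points as in Proposition 3.7, with a single universal point in place of each copy of $W$. Nothing lies northwest of these universal points. So a monochromatic 4231 exists exactly when a monochromatic family of chords forms 231. It therefore suffices to prove hardness of $\mathrm{Chord}_2(231)$ with some chords universal.

We use gates of type II and the parallel layout. A variable is a bundle of two chords $v\subset\hat v$, where $\hat v$ is universal. Its *entrance* is the gap between $\ell(\hat v)$ and $\ell(v)$, and its *exit* is the gap between $r(v)$ and $r(\hat v)$. In each segment, the entrances precede the exits. A short chord that starts in the entrance of $v$ or ends in its exit crosses $v$ inside $\hat v$, so it must differ from $v$.

For a wire, add pairwise nested short chords, one from the entrance of $v$ to the exit of $u$ for each $(u,v)\in U\times V$. For a negation, add two crossing short chords in the order
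$$\ell(\hat v),\ \ell(p),\ \ell(v),\ \ell(p'),\ r(p),\ r(u),\ r(p'),\ r(\hat u).$$
They lie inside $\hat u$, so $v\ne p\ne p'\ne u$.

For a gate, let $V'$ be the run to which $V$ is joined by plain wires. Replace the chords of $V$ by a bundle of three ordinary long chords $x_1\subset x_2\subset x_3$. Add two nested short chords, the *inputs*, from the gap between $\ell(x_2)$ and $\ell(x_1)$ to the exits of $u$ and $u'$. In the next zone, add nested short chords, the *outputs*, from the entrances of $V'$ to the gap between $r(x_2)$ and $r(x_3)$.

If $x_1$ shares its color with another $x_i$, the inputs must avoid this color. If $x_3$ shares its color with another $x_i$, the outputs must avoid this color. At least one of these situations occurs. The colorings $x_1=x_2\ne x_3$ and $x_1\ne x_2=x_3$ show that either can occur alone, in either color. So the gadget requires exactly that $U$ or $V'$ is constant.

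There are no other constraints. Short chords cross each other only in negations. Nested long chords belong to the same bundle, and no two chords of a bundle cross. Thus every other 231 consists of two chords of a bundle and a short chord with an endpoint between theirs, and we have listed all of those. ∎

**Proposition 4.13.** *$\mathrm{Col}^*_2(\beta)$ is NP-hard for $\beta\in\{3412,45312\}$.*

*Proof.* Write $\beta=12\ominus\delta_j\ominus12$ with $j\in\{0,1\}$. We use gates of type II. Arrange cells $D_1,M_1,D_2,M_2,\dots$ in an increasing staircase. The cells $D_i,M_i,D_{i+1}$, called *group $i$*, follow one another from left to right in a common horizontal strip if $i$ is odd. If $i$ is even, they follow one another from bottom to top in a common vertical strip. Cells with no common group have no inversions between them. We describe the odd groups. The even ones are their transposes, which is legitimate because $\beta$ is its own inverse.

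The cell $D_i$ holds the variables of row $i$ as a decreasing sequence, with the direction of the row alternating with $i$. The value of a variable is its color for even $i$ and the opposite color for odd $i$.

The cell $M_i$ is a direct sum of blocks, one block $\delta_{j+2}$ for each link $(U,V)$. The points of $U$ and $V$ are the only other points whose heights lie within the range of this block. We place $U$ above $V$, with the middle point of the block between them if $j=1$. For $u\in U$ and $v\in V$, the block together with $u$ and $v$ forms $\beta$.

For a wire, the whole block is universal, so every $u\in U$ differs in color from every $v\in V$. For a gate, the top point is ordinary and the rest is universal. The color of the top point must be absent from $U$ or from $V$, which gives a gate of type II.

A negation is realized as a wire, with its variable $u$ replaced by an interval $12$. The incoming link uses one of its points, and the outgoing link uses the other. To force these points to differ, we add a universal copy of $\delta_j\ominus12$ as the first summand of $M_i$, below all of $D_i$ and $D_{i+1}$. It lies southeast of $D_i$, so $D_i$ has no monochromatic ascent.

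Conversely, take the coloring given by a solution, in which each color is decreasing in each $D_i$. Consider a monochromatic copy of $\beta$. Let $a,b$ be its first two points and $c,d$ its last two. These two pairs are its only ascents.

If the copy lies in no single group, then two of its points have no common group, so they form one of the two ascents. Both points of the other ascent form inversions with both of them. This puts the other ascent in a single cell $D_i$, which is impossible.

So the copy lies in one group, say an odd one. Since $b\notin D_i$ and $c\notin D_{i+1}$, the inversion $b,c$ lies in one summand of $M_i$. The heights of $a$ and $d$ are between those of $b$ and $c$. The first summand is too small to contain the copy and has no other points in its range. Hence $b,c$ lie in the block of a link, with $a\in D_i$ and $d\in D_{i+1}$. The copy is then one of those listed above, which the coloring avoids. ∎

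The remaining base problem separates two colors from three. Here we reduce directly from signal programs, and each cell will use only two of the three colors.

**Proposition 4.14.** *$\mathrm{Col}_3(312)$ is NP-hard.*

*Proof.* Place cells $D_0,\dots,D_{m+1}$ along the diagonal in increasing order. Let $A_i$ be the cell above $D_i$ and to the left of $D_{i+1}$. Each $D_i$ is a skew sum of blocks, and each $A_i$ is a direct sum of blocks. The cells $D_1,\dots,D_m$ hold the successive rows of the program, in alternating directions, and the first and last rows are empty. We write $T$ for a block 312, which can never be monochromatic.

Points of $D_i$ are placed in horizontal gaps of blocks of $A_i$, and points of $D_{i+1}$ in vertical gaps, only where we say so. The basic constraint is the following.

(†) An inversion of $A_i$ forms 312 with every point of $D_i$ that lies horizontally between its points, and with every point of $D_{i+1}$ that lies vertically between them.

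**Forcing the colors.** The last block of $D_i$ is a copy $d_i$ of $T$, placed to the right of all of $A_i$ and below all of $A_{i-1}$. The first block of $A_i$ is a copy $a_i$ of $T$, placed to the left of all of $D_i$. The cells $D_0$ and $D_{m+1}$ contain nothing else.

No color occurs in all three of $a_i,d_i,d_{i+1}$, so these blocks use three different pairs of colors. Every point of $A_i$ is northwest of $d_i$ and $d_{i+1}$, so it avoids their common color. Thus $A_i$ uses only the colors of $a_i$. Similarly, every point of $D_i$ avoids the common color of $a_i$ and $d_{i+1}$, so $D_i$ uses only the colors of $d_i$.

Let $o_i$ be the common color of $D_i$ and $A_i$, and let $n_i$ be the common color of $D_i$ and $A_{i-1}$. Then $A_i$ has the colors $o_i$ and $n_{i+1}$.

For $1\le i\le m$, add another copy of $T$ to $D_i$, just before $d_i$. Put its entry 2 in the middle vertical gap of a block $T\ominus T$ of $A_{i-1}$. Put its entries 3 and 1 in the middle horizontal gap of a block $T\ominus T$ of $A_i$. By (†), the entry 2 avoids $n_i$, and the other two avoid $o_i$. If $n_i=o_i$, this copy of $T$ would be monochromatic. So $D_i$ has the two colors $n_i\ne o_i$.

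**The operations.** A signal in $D_i$ is a set of points, and it is true if none of them has the color $o_i$. For *create*, we use a block $T$, whose entries $\{3,1\}$ and $\{2\}$ are the two signals. They cannot both be true. Every other signal is a single point. *Drop* needs no gadget, and the remaining operations use blocks of $A_i$.

- To carry a signal $U$ to the next row, or to *split* it, use a block $1\ominus T$. Put $U$ in the horizontal gap after the first point, and put the one or two new signals in the vertical gap below that point. If the first point has the color $o_i$, then (†) forces $U$ to be true. Otherwise, it forces the new signals to be false.
- For *test*, put the signal in the middle horizontal gap of a block $T\ominus T$.
- For *or*, use a block 321, with the two old signals in its two horizontal gaps. Put the new signal in the upper vertical gap, and put an extra block $T$ of $D_{i+1}$ in the lower one. If both old signals are false, at most one point of the block has the color $o_i$. If the new signal is true, at most one has the color $n_{i+1}$. These cannot both hold.

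So a 312-free coloring gives a solution of the program.

Conversely, take a solution, and let $o_i=i$ and $n_i=i+1$ modulo 3. Color the true signals of $D_i$ by $n_i$ and the false ones by $o_i$. In every block $T$, give the entries 3 and 1 one color of the cell and the entry 2 the other. For the blocks added just before $d_i$, the entry 2 gets $o_i$.

In a block $1\ominus T$, give the first point the color $o_i$ if $U$ is true, and $n_{i+1}$ otherwise. Write $o=o_i$ and $n=n_{i+1}$. Color a block 321 by $(o,o,n)$ if its left signal is true, otherwise by $(n,o,o)$ if its right signal is true, and otherwise by $(n,n,o)$. All constraints (†) then hold.

Each color is decreasing in each $D_i$ and in each block of $A_i$. The first point of a monochromatic 312 must therefore lie in some $A_i$. The other two lie in its block, in $D_i$, or in $D_{i+1}$. The color $o_i$ is absent from $D_{i+1}$, and the color $n_{i+1}$ is absent from $D_i$. Hence one of the two points lies in the block and the other in one of these cells. The copy is then of the form (†), which is a contradiction. ∎

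This completes the proof of Theorem 4.1.

Let us remark that our classification concerns merges in which all colors avoid the same pattern. A complete classification of the merges $\mathrm{Av}(\alpha)\odot\mathrm{Av}(\beta)$ with $\alpha\ne\beta$ is not attempted here.
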